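\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\tA{\tilde{\mathbf A}}
\newcommand\tE{\tilde{\mathbf E}}
\newcommand\B{\mathbf B}
\newcommand\gS{\mathfrak S}
\newcommand\gM{\mathfrak M}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\cR{\mathcal R}
\newcommand\cV{\mathcal V}
\newcommand\cF{\mathcal F}
\newcommand\gm{\mathfrak m}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\inv{inv}
\DeclareMathOperator\rec{rec}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\cores{cor}

\title{An explicit formula for the cup-product\\ of two semi-stable classes}
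\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abrashkin and Tavares Ribeiro expressed the Hilbert symbol of a formal group as a residue, when $p$ is odd, the group is defined over an unramified base and its $p^M$-torsion is rational. We remove these three hypotheses, and we replace both the formal group and the multiplicative group by lattices in arbitrary semi-stable representations. For crystalline classes whose Hodge--Tate weights have total width $h$, our formula is exact if $h<p$ and holds in general after multiplication by $p^{\lfloor\log_ph\rfloor}$. This exponent is optimal. For two $p$-divisible groups we obtain an exact formula at every prime, including $2$.
\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

\subsection{Explicit formulas for the Hilbert symbol}

Let $K$ be a finite extension of $\Q_p$ with uniformizer $\pi$ and residue field $k$. Put $W=W(k)$, $K_0=W[1/p]$, $\gS=W[[Y]]$ and $\Tr=\Tr_{K_0/\Q_p}$, and fix $M\ge1$. Br\"uckner \cite{Br} and Vostokov \cite{Vo} computed the Hilbert symbol of two elements $\alpha(\pi)$, $\beta(\pi)$ as a residue built from the series $\alpha(Y)$, $\beta(Y)$.

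A formal group $G$ of finite height with $G[p^M]$ rational over $K$ also has a Hilbert symbol. It is $(\alpha,\beta)_{G,M}=\rec_K(\alpha)\beta'-_G\beta'$, where $[p^M]\beta'=\beta$. The following result is due to Abrashkin \cite{Ab2} when $\mu_{p^M}\subset K$, to Vostokov and Demchenko \cite{VD} in dimension one, and to Tavares Ribeiro \cite{TR} in general.

\begin{thm}[Abrashkin, Tavares Ribeiro]\label{TR}
Suppose that $p$ is odd, that $G$ is defined over $W$ and that $G[p^M]$ is rational over $K$. For $\alpha\in\gS[1/Y]^\times$ and $\beta\in G(Y\gS)$, the coordinates of $(\alpha(\pi),\beta(\pi))_{G,M}$ are
\[
\Tr\Res\ \cV_Y^{-1}\left(\binom{(1-\frac{\mathcal A}p)l_G(\beta)}{0}\,d\log\alpha-\mathscr L(\alpha)\,d\binom{\frac{\mathcal A}p\,l_G(\beta)}{m_G(\beta)}\right).
\]
\end{thm}

Here $l_G$ and $m_G$ are the logarithms and almost-logarithms of $G$, $\mathcal A$ is Honda's operator, $\cV_Y$ approximates the period matrix, and $\mathscr L(\alpha)=\frac1p\log(\alpha^p/\varphi\alpha)$.

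Formulas of Sen's type, with a trace in place of the residue, are known for more general formal groups, again with rational torsion \cite{Be1,Fu,Fl}. In the cyclotomic variable, Tate duality is a residue by Herr \cite{He}, and Benois \cite{Be2} computed it on crystalline classes along the cyclotomic tower of an unramified field.

\subsection{The symbol of two representations}

Let $T_1$, $T_2$ be free $\Z_p$-adic representations of $G_K$, and let $\lambda:T_1\otimes T_2\to\mu_{p^M}$ be linear and equivariant. For $x_i\in H^1(K,T_i)$ put
\[
(x_1,x_2)_\lambda=\inv_K\lambda(x_1\cup x_2)\in\Z/p^M.
\]
By Tate duality these numbers, for all $M$ and $\lambda$, determine $x_1\cup x_2\in H^2(K,T_1\otimes T_2)$.

Theorem \ref{TR} concerns $T_1=\Z_p(1)$ and $T_2=T(G)$, with $T_2/p^M$ trivial. Without the last condition one gets a Hilbert symbol with values in the coinvariants of $G[p^M]$. For two Tate modules one gets the Galois symbol attached to zero-cycles on a product. When the torsion is rational, it reduces to classical Hilbert symbols \cite{HH}. It is related to extensions of strongly divisible modules in \cite{CGM}. We know of no earlier formula of Br\"uckner--Vostokov type for two general formal groups, or for general semi-stable lattices.

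\subsection{The explicit formula}

A class $x\in H^1(K,T)$ defines an extension $T_x$ of $\Z_p$ by $T$. Call $x$ \emph{semi-stable} or \emph{crystalline} if $T_x$ is. Give the cyclotomic character weight $1$. Suppose that the Hodge--Tate weights of $T_i$ lie in $[-a_i,b_i]$, with integers $a_i,b_i\ge0$, and put
\[
h=a_1+b_1+a_2+b_2 .
\]

Two objects enter the formula. Both are computed from Breuil--Kisin modules.
\begin{itemize}
\item A \emph{primitive} $y_i$ of $x_i$ replaces the vector of logarithms (Definition \ref{prim}). Every semi-stable class has one. If $a_i=0$, one can take any lift of $1$ to the Breuil--Kisin module $\gM(T_{x_i})$.
\item The form $\psi^j\Lambda$ replaces $\cV_Y^{-1}$ (\S\ref{approx}). Here $\Lambda$ is any lift of $\lambda$ with coordinates in $\gS[1/Y]$, and $\psi$ is the usual left inverse of $\varphi$.
\end{itemize}
With $\nabla$ denoting Kisin's connection, put
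\[
\omega=\nabla y_1\otimes(\varphi-1)y_2-(\varphi-1)y_1\otimes\nabla\varphi y_2 .
\]
The prime $p$ and the field $K$ are arbitrary in the three theorems below. The words ``for large $j$'' always refer to a bound independent of the classes and of their primitives.

\begin{main}\label{A}
Let $n\ge0$. Suppose that $x_1,x_2$ are crystalline and $h<p^{n+1}$, or that they are semi-stable and $h<p^{n+1}-1$. Then, for large $j$,
\begin{equation}\label{formula}
p^n(x_1,x_2)_\lambda\equiv p^n\Tr\Res\,\langle\psi^j\Lambda,\omega\rangle\pmod{p^M\Z_p}.
\end{equation}
\end{main}

Thus the residue gives the symbol of two crystalline classes exactly when $h<p$. In general it gives it modulo $p^{M-\lfloor\log_ph\rfloor}$, whatever the ramification and the ranks. One would like to take $n=0$ in all weights. This is false, and the exponent cannot be lowered at all.

\begin{main}\label{Bthm}
For all $p$, $M$ and $n\ge0$, there are crystalline data over $\Q_p$ with $h=p^{n+1}$ for which \eqref{formula} fails for every $j\ge1$.
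\end{main}

For two $p$-divisible groups we have $h=2$, so Theorem \ref{A} loses one digit at $p=2$. This digit can be recovered.

\begin{main}\label{C}
Let $T_1,T_2$ be crystalline with weights in $\{0,1\}$. Let $x_1$ be semi-stable and $x_2$ crystalline, with primitives $y_i\in\gM(T_{x_i})$. Then, for large $j$,
\[
(x_1,x_2)_\lambda\equiv\Tr\Res\,\langle\psi^j(r\Lambda),\omega\rangle\pmod{p^M}.
\]
Here $r=1$ if $p$ is odd. If $p=2$, then $r\in\gS$ is the series \eqref{r}, which is built from $K$, $\pi$ and $M$ alone.
\end{main}

Kummer classes of points of formal groups of finite height over $\cO_K$ are crystalline \cite[\S3.10]{BK}, and those of $K^*$ are semi-stable. So the case $T_1=\Z_p(1)$ already removes the three hypotheses of Theorem \ref{TR}. For two formal groups over $W$ and odd $p$, Theorem \ref{D} writes the formula with logarithms. Theorem \ref{TR} is a special case of it.

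We do not treat classes which are not semi-stable. For semi-stable classes, Theorem \ref{Bthm} shows that our exponent $\lfloor\log_p(h+1)\rfloor$ is optimal except possibly when $h+1$ is a power of $p$.

\subsection{The strategy}

Like Benois \cite{Be2} and Tavares Ribeiro, we compute a cup-product on cochains. Like Abrashkin, we neglect Witt vectors with entries of positive valuation. The shape of $\omega$ is that of the syntomic cup-product, which Kato \cite{Ka} used for the multiplicative group.

In weights $0$ and $1$ only the first order of the Galois action matters. In higher weights it does not suffice, and we write the cup-product as the full integral of $\omega$ from $Y$ to $g(Y)$. This integral converges for $g$ fixing $\pi^{1/p^n}$, which accounts for the factor $p^n$. We compare it with a cocycle made from the regularized Bernoulli measure. The invariant of the latter is a constant term, by a computation modelled on the last lemma of \cite{TR}. The two cocycles differ by the coboundary of an element which has a denominator. That denominator disappears under corestriction to $K$, and this gives the optimal range.

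\subsection{Organization of the paper}

The first part proves a formula for the cup-product under hypotheses on valuations only. The second part checks these hypotheses for semi-stable classes, proves the three theorems, and ends with formal groups.

\section{Principal parts and cohomology}

\subsection{Notation}

Let $E\in W[Y]$ be the Eisenstein polynomial of $\pi$, let $e$ be its degree, and let $\ord$ be the $p$-adic valuation. Let $\tE$ be the tilt of $\mathbb C_p$, with valuation $v_{\mathbf E}$, ring of integers $\tE^+$ and maximal ideal $\gm$. Put $\tA=W(\tE)$ and $\tA^+=W(\tE^+)$, and let $\theta:\tA^+\to\cO_{\mathbb C_p}$ be Fontaine's map.

Fix a basis $\varepsilon=(\zeta_{p^i})_i$ of $\Z_p(1)$ and compatible $p^i$-th roots $\pi_i$ of $\pi$. Put
\[
X=[\varepsilon]-1,\qquad Y=[(\pi_i)_i],\qquad t=\log(1+X),\qquad L_n=K(\pi_n),\qquad H=\textstyle\bigcap_nG_{L_n}.
\]
Let $\chi$ be the cyclotomic character, and define $\kappa$ by $g(Y)=Y(1+X)^{\kappa(g)}$. Then $\kappa(gg')=\kappa(g)+\chi(g)\kappa(g')$. The map $\kappa$ identifies $G_K/H$ with $\Z_p$ and $G_{L_n}/H$ with $p^n\Z_p$.

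Cochains are inhomogeneous. If $c$ has degree $1$ and $z$ has degree $0$, then $(c\cup z)(g)=c(g)\otimes gz$ and $(z\cup c)(g)=z\otimes c(g)$. The map $\rec_K$ sends uniformizers to arithmetic Frobenius elements. If $\eta:G_K\to\Z/p^M$ is a character and $\kappa_\alpha$ is the Kummer class of $\alpha\in K^*$, then \cite[Ch.~XIV]{Se}
\begin{equation}\label{cft}
\inv_K(\eta\cup\kappa_\alpha)=\eta(\rec_K\alpha).
\end{equation}

\subsection{The rings $\B_s$ and the principal part}

We refer to \cite{Ber,FF} for the rings used here. For real $s>0$ put
\[
v_s\Big(\sum_ip^i[x_i]\Big)=\inf_i\big(i+v_{\mathbf E}(x_i)/s\big).
\]
This is a $G_K$-invariant valuation on $\tA^+[1/p,1/Y]$, and $v_s\circ\varphi=v_{s/p}$. Let $\B_s$ be the completion for $v_s$, and $\B_{[s/p,s]}$ the completion for $\min(v_s,v_{s/p})$. The identity and $\varphi$ both extend to maps $\B_{[s/p,s]}\to\B_s$.

Let $\tA_s\subset\tA$ be the subring defined by $i+v_{\mathbf E}(x_i)/s\to\infty$. It maps to $\B_s$, and $\tA_{s/p}=\varphi^{-1}\tA_s$ maps to $\B_{[s/p,s]}$. On $T\otimes\B_s$ we write $v_s$ for the minimum over the coordinates in a basis of $T$.

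Throughout this part, fix $n\ge0$ and an irrational $s$ with $p^n<s<p^{n+1}$. The element $X$ is a unit of $\tA_s$, and
\begin{equation}\label{vals}
v_s(Y)=\frac1{es},\qquad m:=v_s(X)=\frac p{(p-1)s},\qquad v_s(t)=\min_{i\ge1}(im-\ord i)=p^nm-n .
\end{equation}
The minimum is reached only at $i=p^n$, so $t$ is a unit of $\B_s$. Note that $v_s(p^nt)=p^nm>1/(p-1)$.

For each $j$, the Laurent series in $Y^{1/p^j}$ over $K_0$ which converge for $v_s$ form a subfield of $\B_s$. Indeed the nonzero terms of such a series have distinct valuations.

The group $Q=\tA/W(\gm)$ has no $p$-torsion. Consider the discrete $G_K$-modules
\[
Q_M=Q/p^MQ\ \subset\ Q'=Q[1/p]/p^MQ .
\]
Since $\varphi-1$ is bijective on $W_M(\gm)$, we have an exact sequence
\[
0\longrightarrow\Z/p^M\longrightarrow Q_M\xrightarrow{\ \varphi-1\ }Q_M\longrightarrow0 .
\]
We write $\partial$ for its connecting maps, also after tensoring with a free representation.

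\begin{lem}\label{pp}
The projection $\tA^+[1/p,1/Y]\to Q'$ extends to a continuous, $\tA^+$-linear, equivariant map $P:\B_s\to Q'$ with the following properties.
\begin{enumerate}
\item $P(x)=0$ if $v_s(x)>M-1$. Moreover $P(x)\in Q_M$ if $v_s(x)>-1$ or $x\in\tA_s$.
\item $P\varphi=\varphi P$ on $\B_{[s/p,s]}$.
\item A convergent series $\sum c_\nu Y^\nu$ in $Y^{1/p^j}$ is sent to $\sum_{\nu\le0}c_\nu Y^\nu$, which is a finite sum in $Q'$. If this lies in $Q_M$, then $c_\nu\in W$ for all $\nu\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $x=\sum p^i[x_i]$ and $v_s(x)>l$, then $x_i\in\gm$ for all $i\le l$. Taking $l=M-1$ and $l=-1$ gives the extension and Point 1. Point 2 and the first half of Point 3 follow by continuity.

Suppose that the sum lies in $Q_M$, and that $l\ge1$ is the least integer making all $p^lc_\nu$ with $\nu\le0$ integral. Reduction modulo $p$ gives a nontrivial $k$-linear relation between the $Y^\nu$, $\nu\le0$, in $\tE/\gm$. This is impossible, because their valuations are distinct and $\le0$.
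\end{proof}

\subsection{Orbit functions}

Let $y\in(T\otimes\B_s)^H$. Define a continuous function on $\Z_p$ by $y(\kappa(g))=g(y)$. It satisfies
\begin{equation}\label{equiv}
g\big(y(u)\big)=y\big(\kappa(g)+\chi(g)u\big).
\end{equation}
Put $(\Delta y)(u)=y(u+1)-y(u)$. We abbreviate $(\Delta^jy)(0)$ to $\Delta^jy$, and set
\[
\|y\|=\inf_{j\ge0}\big(v_s(\Delta^jy)-jm\big).
\]
Mahler's expansion gives $v_s(\Delta^jy(u))\ge jm+\|y\|$ for all $u$. The Leibniz rule for differences then gives $\|y\otimes z\|\ge\|y\|+\|z\|$.

Let $\mathcal H$ be the Banach algebra of series $\sum c_j\Delta^j$ over $\Q_p$ with $\ord c_j+jm\to\infty$, with the valuation $\min(\ord c_j+jm)$. If $\|y\|>-\infty$, we can apply any element of $\mathcal H$ to the function $y(u)$.

\begin{lem}\label{orbit}
Suppose that $\|y\|>-\infty$.
\begin{enumerate}
\item The function $y(u)$ is locally analytic. The element $Ny:=t^{-1}y'(0)$ is fixed by $H$, and its orbit function is $t^{-1}y'(u)$. The operator $N$ is a derivation, and
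\[
\|Ny\|\ge\inf_{j\ge1}\big(v_s(\Delta^jy)-jm\big)\ge\|y\| .
\]
\item For $u\in p^n\Z_p$ we have $y(u)=\sum_j\frac{(ut)^j}{j!}N^jy$.
\item The formula
\[
I_y(g)=t\int_0^{\kappa(g)}y(u)\,du=\sum_{j\ge1}\frac{(\kappa(g)t)^j}{j!}N^{j-1}y
\]
defines a cocycle on $G_{L_n}$. It satisfies $v_s(I_y(g))\ge p^nm+\|y\|$ and $I_{Ny}=dy$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{vals}, $\log(1+\Delta)$ has valuation $v_s(t)$ in $\mathcal H$. So for $u\in p^n\Z_p$, translation by $u$ is $(1+\Delta)^u=\exp(u\log(1+\Delta))$. This gives analyticity, Taylor's formula, the equality $y'=\log(1+\Delta)y$, and the bound in Point 1. Differentiating \eqref{equiv} shows that $g(Ny)=t^{-1}y'(\kappa(g))$.

A change of variable in \eqref{equiv} gives $gI_y(g')=t\int_{\kappa(g)}^{\kappa(gg')}y(u)\,du$, which is the cocycle relation. The last bound follows from $\ord j!\le(j-1)/(p-1)$.
\end{proof}

A convergent Laurent series $z$ in $Y$ has $\|z\|=v_s(z)$ and $Nz=Y\,dz/dY$.

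\subsection{The cup-product}

\subsubsection{Statement}

Let $T=T_1\otimes T_2$, $\lambda$ and $x_i$ be as in the introduction. No semi-stability is needed yet. The form $\lambda$ induces an equivariant map $T\otimes Q_M\to Q_M(1)$. It does not extend equivariantly to $T\otimes Q'$ in general, so we must keep track of denominators.

Let $y_i\in(T_{x_i}\otimes\B_{[s/p,s]})^H$ be lifts of $1$. Suppose that $\|y_i\|$ and $\|\varphi y_i\|$ are at least $-\sigma_i$, where $\sigma_i\ge0$. Put $\sigma=\sigma_1+\sigma_2$ and
\begin{equation}\label{w}
f_i=(\varphi-1)y_i,\qquad w=Ny_1\otimes f_2-f_1\otimes N\varphi y_2\ \in T\otimes\B_s .
\end{equation}
Thus $\|w\|\ge-\sigma$.

\begin{prop}\label{cup}
Assume one of the following:
\begin{enumerate}
\item[(a)] $\sigma<1$;
\item[(b)] $y_i\in T_{x_i}\otimes\tA_{s/p}$ for $i=1,2$, \ $\sigma<p/(p-1)$, \ and \ $\|w\|\ge-1-(p^n-1)m$.
\end{enumerate}
Then $v_s(p^ntw)\ge p^nm-\sigma>-1$. Suppose that $\lambda P(p^ntw)=\sum_{\nu\le0}c_\nu Y^\nu\otimes\varepsilon$, a finite sum with $\nu\in\Z[1/p]$ and $c_\nu\in W$. Then
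\[
p^n(x_1,x_2)_\lambda\equiv\Tr c_0\pmod{p^M}.
\]
\end{prop}

\subsubsection{Proof of Proposition \ref{cup}}

The two inequalities of (b) also hold in case (a). In particular $\sigma<2$ and $\sigma<1+p^nm$, which proves the first assertion. All cochains below are on $G_{L_n}$.

\paragraph{Step 1: the cup-product is an integral.}
Choose $\tilde x_i\in T_{x_i}$ above $1$, represent $x_i$ by $d\tilde x_i$, and put $z_i=y_i-\tilde x_i$. Define
\[
J(g)=\int_0^{\kappa(g)}\big(y_1(u)-y_1\big)\otimes y_2'(u)\,du
=\sum_{i,j\ge1}\binom{i+j-1}{i}\frac{(\kappa(g)t)^{i+j}}{(i+j)!}\,N^iy_1\otimes N^jy_2 .
\]
The bound on $\varphi y_i$ for $v_s$ is a bound on $y_i$ for $v_{s/p}$. Hence the functions $y_i(u)$ are analytic on $p^n\Z_p$ with values in $T_{x_i}\otimes\B_{[s/p,s]}$. The integral therefore lies in $T\otimes\B_{[s/p,s]}$, and $\varphi$ can be applied under the integral sign. Put
\[
\xi=x_1\cup z_2-z_1\cup dy_2-J=x_1\cup z_2+\tilde x_1\cup dy_2-I_{y_1\otimes Ny_2}.
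\]
The second expression gives $d\xi=-x_1\cup dz_2+x_1\cup dy_2=x_1\cup x_2$. Next,
\[
\varphi y_1\otimes N\varphi y_2-y_1\otimes Ny_2=f_1\otimes N\varphi y_2+y_1\otimes Nf_2=N(y_1\otimes f_2)-w .
\]
It follows that
\[
(\varphi-1)\xi=d(\tilde x_1\otimes f_2)-d(y_1\otimes f_2)+I_w=I_w-d(z_1\otimes f_2).
\]

The values of $J$ and $I_w$ have valuation at least $p^nm-\sigma>-1$. Those of $x_1\cup z_2$, $z_1\cup dy_2$ and $z_1\otimes f_2$ have valuation $>-1$ in case (a), and lie in $T\otimes\tA_s$ in case (b). So $P$ sends all of them into $T\otimes Q_M$, and
\begin{equation}\label{step1}
(x_1\cup x_2)|_{L_n}=\partial[PI_w]\quad\text{in }H^2(L_n,T/p^M).
\end{equation}

\paragraph{Step 2: passage to the Bernoulli cocycle.}
Write $\kappa=p^n\kappa_n$ on $G_{L_n}$, and put
\[
F_g(S)=\frac{\chi(g)S^{\kappa_n(g)}}{S^{\chi(g)}-1}-\frac1{S-1}\ \in\Z_p[[S-1]].
\]
Let $Z=p^n\log(1+\Delta)\in\mathcal H$, so that $\exp Z$ is translation by $p^n$. Define
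\[
C(g)=p^nt\,\big(F_g(\exp Z)w\big)(0).
\]
Its values have valuation $>-1$.

Write $(\exp Z-1)^{-1}=Z^{-1}+\mathcal B(Z)$, where $\mathcal B(Z)=\sum_{j\ge1}B_jZ^{j-1}/j!$. Inverting the series $\sum Z^j/(j+1)!$ shows that $\ord(B_j/j!)\ge-j/(p-1)$. So $\mathcal B(Z)$ converges in $\mathcal H$, and
\[
F_g(\exp Z)=\frac{\exp(\kappa_n(g)Z)-1}Z+\chi(g)\exp(\kappa_n(g)Z)\,\mathcal B(\chi(g)Z)-\mathcal B(Z).
\]
This says that
\[
C=I_w+d\mathfrak b,\qquad\text{where}\quad\mathfrak b=\sum_{j\ge1}\frac{B_j}{j!}(p^nt)^jN^{j-1}w .
\]
Each coefficient $B_j(p^nt)^j/j!$ has positive valuation. Still, $P\mathfrak b$ need not lie in $T\otimes Q_M$. We claim that nevertheless
\begin{equation}\label{step2}
\cores_{L_n/K}[PC]=\cores_{L_n/K}[PI_w]\quad\text{in }H^1(K,T\otimes Q_M).
\end{equation}

The image of $\mathfrak b$ in $T\otimes(Q'/Q_M)$ is fixed by $G_{L_n}$, and its boundary is $[PC]-[PI_w]$. Corestriction commutes with boundaries. So it suffices to show that $v_s(\sum_ug_u\mathfrak b)>-1$ for one set of representatives $g_u$ of $G_K/G_{L_n}$.

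Since $[K(\mu_p):K]$ is prime to $p$, we can take $\kappa(g_u)=u$ for $0\le u<p^n$, with $\chi(g_u)\equiv1\bmod p$. Then
\[
g_u\mathfrak b=\sum_{j\ge1}\frac{B_j}{j!}\chi(g_u)^j(p^nt)^j\,(N^{j-1}w)(u).
\]
Every term has valuation $>-\sigma>-2$. Replacing $\chi(g_u)$ by $1$ therefore causes an error of valuation $>-1$. For $z=N^{j-1}w$ we have
\[
\sum_{u=0}^{p^n-1}z(u)=\sum_{i=1}^{p^n}\binom{p^n}i\Delta^{i-1}z .
\]
By \eqref{vals}, the $i$-th term has valuation at least
\[
n-\ord i+(i-1)m+\|w\|\ \ge\ (p^n-1)m+\|w\|\ \ge\ -1 .
\]
Multiplication by $B_j(p^nt)^j/j!$ makes the inequality strict. This proves \eqref{step2}.

Restriction to $L_n$ multiplies invariants by $p^n$, and corestriction preserves them. So \eqref{step1} and \eqref{step2} give
\[
p^n(x_1,x_2)_\lambda=\inv_{L_n}\partial[\lambda PC].
\]

\paragraph{Step 3: the invariant.}
The equivariance of $\lambda P$ gives, for all $u\in\Z_p$,
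\[
\lambda P\big(p^nt\,w(u)\big)=\sum_\nu c_\nu Y^\nu[\varepsilon^{\nu u}]\otimes\varepsilon .
\]
Since $F_g$ has coefficients in $\Z_p$, we obtain
\[
\lambda PC(g)=\sum_\nu c_\nu Y^\nu F_g\big([\varepsilon^{\nu p^n}]\big)\otimes\varepsilon .
\]
A term with $\nu\ne0$ is the coboundary of $c_\nu Y^\nu([\varepsilon^{\nu p^n}]-1)^{-1}\otimes\varepsilon\in\tA(1)$.

For $\nu=0$ we have $F_g(1)=\kappa_n(g)-(\chi(g)-1)/2$. This represents the Kummer class of a uniformizer $\varpi$ of $L_n$, namely $\pi_n$ for odd $p$ and $-\pi_n$ for $p=2$. Hence $\partial[\lambda PC]=\partial c_0\cup\kappa_\varpi$.

Solve $(\varphi-1)b=c_0$ in $W(\bar k)$. The character $\partial c_0=db$ is unramified, and its value on Frobenius is $(\varphi^{[k:\mathbb F_p]}-1)b=\Tr c_0$. Formula \eqref{cft} for $L_n$ finishes the proof. \qed

\section{Semi-stable representations and formal groups}

\subsection{Background on Breuil--Kisin modules}

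Let $\cO_{\mathcal E}\subset\tA$ be the $p$-adic completion of $\gS[1/Y]$. Let $D(T)\subset(T\otimes\tA)^H$ be Fontaine's \'etale $\varphi$-module over $\cO_{\mathcal E}$ \cite{Fo1}. The functor $D$ is exact. Each $y\in D(T)$ is uniquely of the form $\sum_{i=0}^{p-1}Y^i\varphi(y_{(i)})$, and we put $\psi y=y_{(0)}$.

Let $\cO$ be the ring of power series over $K_0$ converging on the open unit disc. Let $\cR$ be the ring of Laurent series converging for $0<\ord Y<1/e$. Put
\[
\ell=\prod_{i\ge1}\varphi^i\big(E/E(0)\big)\in\cO .
\]
The ring $B^+=\bigcap_i\varphi^i(B^+_{crys})$ contains $\cO$ and maps to every $\B_s$. The element $\ell$ divides $t$ in $B^+$ and is a unit of $B^+_{crys}$.

Let $T$ be semi-stable with weights in $[-a,b]$. Setting $\log Y=0$ identifies $D_{st}(T[1/p])$ with a subspace $D_0(T)$ of $(T\otimes B^+[1/t])^H$. On it $g$ acts by $\exp(\kappa(g)tN)$, where $N$ is the suitably normalized monodromy operator.

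We use the following facts, in covariant form. They are due to Kisin \cite[\S\S1.2, 1.3, 2.1]{Ki} and Liu \cite[\S\S3.2, 5]{Li1}, \cite[\S3]{Li2}. See also \cite{Ga}, which treats all primes.

\begin{enumerate}
\item[(K1)] There is a free $\gS$-lattice $\gM(T)\subset D(T)$. It is functorial, compatible with tensor products and duals, and exact after inverting $p$. The lattice $\cM(T)=\gS\cdot\varphi(\gM(T))$ satisfies
\[
\gM(T)\subset E^{-a}\cM(T),\qquad\cM(T)\subset X^{-b}\,T\otimes\tA^+ .
\]
Moreover $\cM(\Z_p(1))=\gS\,\ell t^{-1}\varepsilon$ and $\gM(\Z_p(1))=E\cM(\Z_p(1))$.
\item[(K2)] $\cO[1/\ell]\otimes\cM(T)=\cO[1/\ell]\otimes D_0(T)$ inside $T\otimes B^+[1/t]$. The derivation $N=Y\frac d{dY}\otimes1+1\otimes N$ satisfies $\ell N\cM(T)\subset\cO\otimes\cM(T)$.
\item[(K3)] $\tA^+\otimes\cM(T)$ is stable under $G_K$.
\end{enumerate}

Extend $N$ to $\cR[1/\ell]\otimes D_0(T)$, and put $\nabla=N\,\frac{dY}Y$. This $N$ agrees with the one of Lemma \ref{orbit}, since the two agree on Laurent series and on $D_0(T)$.

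\begin{lem}\label{div}
Let $y\in\cM(T)$. Then $\Delta^jy\in X^{j-b}\,T\otimes\tA^+$. If $N^j=0$ on $D_0(T)$, then $\Delta^jy\in YX^{j-b}\,T\otimes\tA^+$.
\end{lem}

\begin{proof}
Let $z$ be a coordinate of $\Delta^jy$ in a basis of $\cM(T)$. It lies in $\tA^+$ by (K3). Apply $\varphi^i$ to a coordinate of $y(u)$ and reduce modulo $\mathrm{Fil}^jB_{dR}$. By (K2) and Taylor's formula, the result is a polynomial in $u$ of degree $<j$. Hence $\varphi^iz\in\mathrm{Fil}^j$ for all $i\ge0$. By \cite[5.1.3]{Fo2} this means that $z=X^jz'$ with $z'\in\tA^+$. Now (K1) gives the first assertion.

Write $y=y_0+Yy_1$ with $y_0\in D_0(T)$ and $y_1\in\cO[1/\ell]\otimes D_0(T)$. If $N^j=0$ on $D_0(T)$, then $\Delta^jy_0=0$, so $z\in YB^+_{crys}$. For $i\ge0$, the valuation $v_{p^{-i}}$ is nonnegative on $A_{crys}$, and $v_{p^{-i}}(X)=i+p/(p-1)$. Therefore $v_{p^{-i}}(z')\ge p^i/e-O(i)$ as $i\to\infty$. So every Teichm\"uller digit of $z'$ has valuation at least $1/e$, and $Y$ divides $z'$.
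\end{proof}

\subsection{Primitives}

The functor $\gM$ is not exact, so we must allow poles when negative weights occur. For real $c\ge0$ put
\[
\gS(c)=\Big\{\sum c_iY^i\in\cO_{\mathcal E}\ :\ \ord c_i+i/e\ge-c\text{ for all }i\Big\}\subset\cR .
\]
This set is compact for the weak topology, and it depends only on $\lfloor ec\rfloor$. One checks on coefficients that
\[
\gS(c)\gS(c')\subset\gS(c+c'),\quad E^{-1}\in\gS(1),\quad\psi\gS(c)\subset\gS(c/p),\quad\varphi\psi\gS(c)\subset\gS(c).
\]
Assume from now on that $a,b\ge0$. By (K1),
\begin{equation}\label{contract}
\psi\big(\gS(c)\cM(T)\big)\subset\gS(c/p)\gM(T)\subset\gS(c/p+a)\cM(T).
\end{equation}

\begin{dfn}\label{prim}
A \emph{primitive} of a semi-stable class $x\in H^1(K,T)$ is a lift $y\in D(T_x)$ of $1\in\cO_{\mathcal E}$ such that $y$ and $\varphi y$ lie in $\gS\big(\frac{ap}{p-1}\big)\cM(T_x)$.
\end{dfn}

Existence follows from the contracting property of $\psi$, familiar from the cyclotomic theory \cite{CC}.

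\begin{lem}\label{exist}
Every semi-stable class has a primitive. If $a=0$, then $1$ lifts to $\gM(T_x)$, and every such lift is a primitive.
\end{lem}

\begin{proof}
Put $c_\infty=ap/(p-1)$, the fixed point of $c\mapsto c/p+a$. Put $\cM=\cM(T_x)$, and let $y_0\in D(T_x)$ be any lift of $1$. All the $\psi^jy_0$ are lifts of $1$.

Fix $l\ge1$. For some $c\ge c_\infty$ we have $y_0\in\gS(c)\cM+p^lD(T_x)$. By \eqref{contract}, $\psi^jy_0\in\gS(c_\infty)\cM+p^lD(T_x)$ when $j$ is large enough. So the image of the compact set $\gS(c_\infty)\cM$ in $\cO_{\mathcal E}$ contains $1$ modulo every $p^l$. Hence it contains $1$. If $y_1$ is a preimage, then $\psi y_1$ is a primitive.

If $a=0$, then $\gM(T_x)\subset\cM$ and $\psi(Y^{-i}\gM(T_x))\subset Y^{-\lfloor i/p\rfloor}\gM(T_x)$. The same argument then applies to the compact set $\gM(T_x)$.
\end{proof}

\begin{lem}\label{size}
Let $y$ be a primitive of $x$, and let $s>1$ be irrational. Then $y\in T_x\otimes\tA_{s/p}$, and $\|y\|,\|\varphi y\|\ge-(a+b)m$. If $x$ is crystalline, then
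\[
\|Ny\|,\ \|N\varphi y\|\ \ge\ -(a+b)m+\gamma(s),\qquad\gamma(s)=\min\Big(1-\frac1s,\ \frac1{(p-1)es}\Big).
\]
\end{lem}

\begin{proof}
Let $z=\sum c_iY^i\in\gS(c_\infty)$. Since $c_\infty/s=am$, we have
\[
v_s(c_iY^i)+am=\Big(1-\frac1s\Big)\ord c_i+\frac1s\Big(\ord c_i+\frac ie+c_\infty\Big)\ \ge0 .
\]
So $z\in\tA_s$ and $v_s(z)\ge-am$. The displayed quantity is at least $\gamma(s)$ unless $c_i$ is a unit and $i=-eap/(p-1)$. In that case $p$ divides $i$. Hence $v_s(Nz)\ge-am+\gamma(s)$.

Let $y_0\in\cM(T_x)$. Lemma \ref{div} gives $\|y_0\|\ge-bm$. In the crystalline case Lemmas \ref{div} and \ref{orbit} give $\|Ny_0\|\ge-bm+v_s(Y)$.

Both $y$ and $\varphi y$ are finite sums of products $zy_0$, and the bounds follow. Finally $\varphi y\in T_x\otimes\tA_s$, which is the first assertion.
\end{proof}

\subsection{The approximated period form}\label{approx}

Let $T=T_1\otimes T_2$ be semi-stable and let $T^*=\mathrm{Hom}(T,\Z_p(1))$. Then
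\[
\lambda\in(T^*/p^M)^{G_K}\subset D(T^*)/p^M=\cM(T^*)[1/Y]/p^M .
\]
Fix any lift $\Lambda\in\cM(T^*)[1/Y]$ of $\lambda$. By \eqref{contract}, $\psi^j\Lambda\in\cR\otimes\cM(T^*)$.

For $\Theta\in\cR[1/\ell]\otimes D_0(T^*)$ and $w\in\cR[1/\ell]\otimes D_0(T)$, define $\langle\Theta,w\rangle\in\cR[1/\ell]$ by
\[
\Theta(w)=\langle\Theta,w\rangle\,t^{-1}\varepsilon .
\]
Suppose that $w$ is given by \eqref{w} for two primitives. Then $\omega=w\,dY/Y$, and $\ell w\in\cR\otimes\cM(T)$ by (K1) and (K2). Also $\langle\cM(T^*),\cM(T)\rangle\subset\ell\gS$. Hence $\langle\psi^j\Lambda,\omega\rangle\in\cR\,dY$. Its residue is the coefficient of $dY/Y$, and it can be computed in $\B_s$ for any irrational $s>1$.

\begin{lem}\label{lift}
Let $s>1$ be irrational and let $w\in\cR[1/\ell]\otimes D_0(T)$.
\begin{enumerate}
\item For every $\Lambda'\in\cM(T^*)[1/Y]$ we have $(\varphi^{-j}\Lambda')(tw)=F\varepsilon$, where $F$ is a Laurent series in $Y^{1/p^j}$ converging for $v_s$. Its constant term is that of $\langle\psi^j\Lambda',w\rangle$.
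\item Suppose that $tw=z'+z''$ with $z'\in T\otimes\tA_s$ and $v_s(z'')\ge-c>-1$. Then
\[
\lambda P(tw)=P\big((\varphi^{-j}\Lambda)(tw)\big)
\]
for all $j$ beyond a bound depending only on $\Lambda$, $s$ and $c$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\Lambda'=\sum_{0\le i<p^j}Y^i\varphi^j\psi^j(Y^{-i}\Lambda')$. Hence
\[
F=\sum_{0\le i<p^j}Y^{i/p^j}\langle\psi^j(Y^{-i}\Lambda'),w\rangle .
\]
Only the term $i=0$ involves integral exponents. This proves Point 1.

Let $\lambda_0\in T^*$ lift $\lambda$. Then $\Lambda=\lambda_0+p^M\Lambda_1$ with $\Lambda_1\in T^*\otimes\tA_s$, and $\varphi^{-j}\Lambda=\lambda_0+p^M\varphi^{-j}\Lambda_1$. The definition of $v_s$ shows that $\varphi^{-j}\Lambda_1$ lies in $T^*\otimes\tA_s$ and has valuation at least $p^{-j}v_s(\Lambda_1)$. So $P$ always kills $p^M(\varphi^{-j}\Lambda_1)(z')$. It kills $p^M(\varphi^{-j}\Lambda_1)(z'')$ as soon as $p^{-j}v_s(\Lambda_1)>c-1$.
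\end{proof}

\subsection{The explicit formula}

\subsubsection{Proof of Theorem \ref{A}}

We check condition (b) of Proposition \ref{cup} for $s$ slightly less than $p^{n+1}$. By Lemma \ref{size}, the primitives lie in $T_{x_i}\otimes\tA_{s/p}$ and we can take $\sigma=hm$. Moreover $\|w\|\ge-hm+\gamma$, where $\gamma=\gamma(s)$ in the crystalline case and $\gamma=0$ otherwise.

As $s$ tends to $p^{n+1}$, the number $m$ tends to $m_0=1/((p-1)p^n)$, and $\gamma(s)$ has a positive limit. We have
\[
\frac p{p-1}=p^{n+1}m_0,\qquad1+(p^n-1)m_0=(p^{n+1}-1)m_0 .
\]
Under either hypothesis of the theorem, the two inequalities in (b) are therefore strict in the limit. Fix an irrational $s$ for which they hold. This choice does not depend on the classes.

Apply Lemma \ref{lift} to $p^nw$, with $z'=0$ and $c=(h-p^n)m$, and then Lemma \ref{pp}. For large $j$, the element $\lambda P(p^ntw)$ has the form required in Proposition \ref{cup}, with
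\[
c_0=p^n\Res\langle\psi^j\Lambda,\omega\rangle\in W .
\]
The proposition gives \eqref{formula}. \qed

\subsubsection{Proof of Theorem \ref{Bthm}}

It suffices to treat $M=1$. For other $M$, compose $\lambda$ with $\mu_p\subset\mu_{p^M}$ and multiply $\Lambda$ by $p^{M-1}$.

Take $K=\Q_p$ and $\pi=-p$, so that $E=Y+p$ and $\ell=\prod_{i\ge1}(1+Y^{p^i}/p)$. Put
\[
h=p^{n+1},\qquad T_1=\Z_p,\qquad T_2=\Z_p(h),\qquad A=p+p^2+\dots+p^{n+1}=\frac{p(h-1)}{p-1}.
\]
Let $\mathbf e=\ell t^{-1}\varepsilon$, so that $\varphi^{-1}\mathbf e=E\mathbf e$. The element $\Lambda=Y^{-A}\mathbf e^{1-h}$ is fixed by $\varphi$ modulo $p$. So it lifts an element $\lambda$ of $T^*/p=\mathbb F_p(1-h)$. This $\lambda$ is equivariant, because $p-1$ divides $h-1$.

Take $x_1=x_2=0$, with invariant lifts $\tilde x_i$ of $1$, and the primitives
\[
y_1=\tilde x_1+Y,\qquad y_2=\tilde x_2+E^h\mathbf e^h .
\]
The left side of \eqref{formula} is zero. On the other side,
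\[
w=Y\Big(1-E^h-h(Y^{p-1}-1)\frac{N\ell}\ell\Big)\mathbf e^h,
\]
and
\[
\varphi^{-j}\Lambda=Y^{-A}U_j\,\mathbf e^{1-h},\qquad U_j=\prod_{i=0}^{j-1}\big(1+pY^{-1/p^i}\big)^{1-h}.
\]
By Lemma \ref{lift}, $p^n\Res\langle\psi^j\Lambda,\omega\rangle$ is the constant term of
\[
p^nY^{1-A}\ell\cdot U_j\cdot\Big(1-E^h-h(Y^{p-1}-1)\frac{N\ell}\ell\Big).
\]

Take $s$ irrational and slightly less than $h$. A series with $v_s>0$ has its constant term in $p\Z_p$. We have
\[
v_s(p^nY^{1-A}\ell)=\frac{1-h}s>-1,\qquad v_s(U_j)=0,\qquad v_s(E^h)=\frac hs,\qquad v_s(N\ell/\ell)\ge0 .
\]
So, modulo $p$, we may replace the last factor by $1$. We may also replace $U_j$ by $1+p(1-h)\sum_{i<j}Y^{-1/p^i}$. Indeed the error has valuation at least $2-2/s$, and $2-(h+1)/s>0$.

Write $\ell=\sum\ell_iY^i$. The constant term is now congruent modulo $p$ to
\[
p^n\ell_{A-1}+p^{n+1}(1-h)\ell_A .
\]
Since $\ell$ is a series in $Y^p$, we have $\ell_{A-1}=0$. The uniqueness of expansions in base $p$ gives $\ell_A=p^{-n-1}$. So the right side of \eqref{formula} is $1$ modulo $p$. \qed

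\subsection{Weights $0$ and $1$}

\subsubsection{The series $r$}

We need Witt's reciprocity law in Fontaine's form \cite[A.2.4]{Fo1}, together with the compatibility of class field theory with the field of norms \cite{La}. Abrashkin \cite{Ab1} combined them in the same way. They give the following statement.

\begin{quote}
(W) Let $\phi\in W[1/Y]$, and let $b\in\tA$ satisfy $(\varphi-1)b=\phi$. Let $\eta:G_K\to\Z/p^M$ be a character with $\eta(g)\equiv(g-1)b$ for $g\in H$. If $z\in\gS[1/Y]^\times$ satisfies $\prod_{\zeta^p=1}z(\zeta Y)=\varphi(z)$, then
\[
\eta\big(\rec_Kz(\pi)\big)=\Tr\Res(\phi\,d\log z).
\]
\end{quote}

For odd $p$ the series $z=Y$ is allowed. For $p=2$ it is $-Y$ that is allowed, and the sign is the reason for the factor $r$. A factor of this kind already occurs in Br\"uckner's formula for $p=2$ \cite{Br}.

Let $p=2$. There are a finite extension $k'/k$ and a finite product $q(Y)$ of factors $1-[c]Y^i$, with $c\in k'$ and $i$ odd, such that $-q(\pi)$ is a $2^M$-th power in $K'=K\otimes_WW'$. Here $W'=W(k')$.

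To see this, we show that the values of such products, with $c\in\bar k$, reach every class in every quotient $U^l/U^{l+1}\simeq\bar k$ of the unit filtration. For odd $l$ this is clear. For even $l$ it follows by induction, because squaring maps the quotient of level $\max(l/2,l-e)$ onto that of level $l$. Finitely many steps then give $-q(\pi)\in U^{(M+1)e+1}$, and this group consists of $2^M$-th powers.

Choose $\vartheta\in W'$ with $\Tr_{W'/W}\vartheta=1$, and put
\begin{equation}\label{r}
r=1+\Tr_{W'/W}\Big(\vartheta\,\frac Yq\frac{dq}{dY}\Big)\in\gS .
\end{equation}
For example, if $K=\Q_2$ and $\pi=2$, one can take $q=1-Y$ and $r=(1-2Y)/(1-Y)$.

\subsubsection{Proof of Theorem \ref{C}}

Fix an irrational $s$ with $1<s<p$, and keep the notation $z_i$, $f_i$, $w$ of Part 1. We have $N^2=0$ on $D_0(T_{x_1})$ and $N=0$ on $D_0(T_{x_2})$. By Lemma \ref{div}, $f_i\in X^{-1}T_i\otimes\tA^+$, and
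\[
\Delta^ly_i,\ \Delta^l\varphi y_i\in X^{l-1}\,T_i\otimes\tA^+\qquad(l\ge1),
\]
with an additional factor $Y$ if $l\ge2$ or $i=2$. We compute with cochains on $G_K$ with values in $T\otimes\tA$, modulo $YT\otimes\tA^+$.

Put $\xi=x_1\cup z_2-z_1\cup dy_2$. Then $d\xi=x_1\cup x_2-dy_1\cup dy_2\equiv x_1\cup x_2$. By Mahler's expansion,
\[
(\varphi-1)\xi+d(z_1\otimes f_2)=dy_1\cup f_2-f_1\cup d\varphi y_2\equiv\kappa\,z',
\]
where $z'=\Delta y_1\otimes f_2-f_1\otimes\Delta\varphi y_2\in T\otimes\tA_s$.

Write $\lambda P(z')=\phi\otimes\varepsilon$. Then $\lambda(x_1\cup x_2)=\partial[\phi\,\kappa\otimes\varepsilon]$. The cocycle relation for $\phi\,\kappa\otimes\varepsilon$ forces $\phi\in Q_M^{G_K}$. So $\eta=\partial\phi$ is a character of $G_K$, and \eqref{cft} gives
\[
(x_1,x_2)_\lambda=\inv_K(\eta\cup\kappa_\pi)=\eta(\rec_K\pi).
\]

Since $tN=\log(1+\Delta)$, the difference $z''=tw-z'$ is a convergent sum over $l\ge2$ of elements of $l^{-1}YX^{l-2}\,T\otimes\tA^+$. Hence $P(z'')=0$ and $v_s(z'')\ge v_s(Y)-1$. By Lemma \ref{lift}, for large $j$ we have $\phi=P(F)$, where $F\varepsilon=(\varphi^{-j}\Lambda)(tw)$. By Lemma \ref{pp}, $\varphi^j\phi$ is represented by some $\phi'\in W[1/Y]$. Also $\partial\phi'=\eta$.

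If $p$ is odd, (W) gives $\eta(\rec_K\pi)=\Tr\Res(\phi'\,dY/Y)$.

If $p=2$, then $\eta$ is the corestriction of the character $\eta'=\partial(\vartheta\phi')$ of $G_{K'}$. Apply (W) over $K'$ with $z=-Yq$. This gives
\[
\eta(\rec_K\pi)=\eta'(\rec_{K'}\pi)=\eta'\big(\rec_{K'}(-\pi q(\pi))\big)=\Tr\Res(r\phi'\,dY/Y).
\]

In both cases the symbol is the trace of the constant term of $\varphi^{-j}(r)F$. By Lemma \ref{lift} with $\Lambda'=r\Lambda$, this constant term is $\Res\langle\psi^j(r\Lambda),\omega\rangle$. \qed

\subsection{Formal groups over $W$}

\subsubsection{Statement of the theorem}

Let $p$ be odd, and let $G$ be a formal group of finite height over $W$. We use the following description of its periods; see \cite{Ab2} and \cite[Part 2]{TR}.

The column $\mathbf L=\binom{l_G}{m_G}$ has no constant term. Its partial derivatives, and the series $\mathbf L(Z+_GZ')-\mathbf L(Z)-\mathbf L(Z')$, have coefficients in $W$. Let $\tilde\beta=(\beta_i)_{i\ge0}$ be points with $[p]\beta_{i+1}=\beta_i$, and let $\hat\beta_i$ be lifts with entries in $W(\gm)$. The limit
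\[
\mathbf L(\tilde\beta)=\lim p^i\mathbf L(\hat\beta_i)
\]
is additive and equivariant. It satisfies $\varphi\mathbf L(\tilde\beta)=\Phi\mathbf L(\tilde\beta)$, where $\Phi$ is the Frobenius matrix of the Dieudonn\'e module.

For a basis $(o^1,o^2,\dots)$ of $T(G)$, the period matrix $\cV$ has columns $\mathbf L(o^i)$. The row $\mathbf d=(o^1,o^2,\dots)\cV^{-1}$ is a basis of $D_0(T(G))$. The matrix $t\cV^{-1}$ has entries in $\tA^+[[Y^{ep}/p]]$, and $\theta$ kills those of its columns which correspond to $m_G$. If $G[p^M]$ is rational, $\cV_Y$ has columns $p^M\mathbf L(\hat o^i_M)$, where the lifts $\hat o^i_M$ have entries in $Y\gS$.

For $\beta\in G(Y\gS)$ put
\[
\cF=\binom{l_G(\beta)}{m_G(\beta)},\qquad\cF^*=\Phi^{-1}\varphi(\cF)=\binom{\frac{\mathcal A}p\,l_G(\beta)}{m_G(\beta)} .
\]
As in those papers, $m_G(\beta)$ is obtained from $l_G(\beta)$ by the series in $\varphi$ which gives $m_G$ from $l_G$. Both $\cF$ and $\cF^*$ are congruent modulo $Y\gS$ to the plain substitution $\mathbf L(\beta)$.

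For the multiplicative group we also allow any $\alpha\in\gS[1/Y]^\times$. Then $\mathbf d=t^{-1}\varepsilon$, and we put $d\cF=d\log\alpha$ and $\cF^*-\cF=-\mathscr L(\alpha)$.

\begin{thm}\label{D}
Let $G_1,G_2$ be two such groups, and let $\lambda:T(G_1)\otimes T(G_2)\to\mu_{p^M}$ be equivariant. Let $x_i$ be the Kummer class of $\beta^{(i)}(\pi)$, where $\beta^{(i)}\in G_i(Y\gS)$. The class $x_1$ may instead be that of $\alpha(\pi)$, with $G_1=\mathbb G_m$. Let $\Theta$ be the matrix of $\langle\psi^j\Lambda,\cdot\rangle$ in the bases $\mathbf d_1$, $\mathbf d_2$. For large $j$,
\[
(x_1,x_2)_\lambda\equiv\Tr\Res\Big({}^t(d\cF_1)\,\Theta\,(\cF_2^*-\cF_2)-{}^t(\cF_1^*-\cF_1)\,\Theta\,d\cF_2^*\Big)\pmod{p^M}.
\]
The series are expanded for $v_s$, with $s$ slightly less than $p$.

If $G_1=\mathbb G_m$, if $G_2[p^M]$ is rational and if $\lambda$ is the $i$-th coordinate, then $\Theta$ may be replaced by the $i$-th row of $\cV_Y^{-1}$.
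\end{thm}

In the last case, \eqref{cft} and anticommutativity show that $-(x_1,x_2)_\lambda$ is the $i$-th coordinate of the Hilbert symbol. We recover Theorem \ref{TR}, sign included.

\subsubsection{Proof of Theorem \ref{D}}

Let $v^+$ denote $v_s$ for $s=p$. On $\tA^+[1/p]$ we have $v_s\ge v^+$ for $s\le p$, and $v^+$ is positive on $W(\gm)$.

If $z,z'$ have entries in $W(\gm)$ and $\theta z=\theta z'$, then $z-z'$ has entries in $EW(\gm)$. So $v^+(z-z')>1/p$. The Taylor coefficients of $\mathbf L$ of order $l$ become integral after multiplication by $l$, and $l/p\ge\ord l$. Hence $v^+(\mathbf L(z)-\mathbf L(z'))>0$. It follows that $v^+(p\mathbf L(\hat\beta_{i+1})-\mathbf L(\hat\beta_i))>0$ for every $i$. Summing, we get
\begin{equation}\label{gain}
v^+\big(\mathbf L(\hat\beta_0)-\mathbf L(\tilde\beta)\big)>0 .
\end{equation}

Let $1<s<p$ be irrational, and let $\tilde\beta$ be a system of division points of $\beta(\pi)$. View $\tilde\beta$ as a lift of $1$ to $T_x$, and put
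\[
y=\tilde\beta+\mathbf d\,\big(\cF-\mathbf L(\tilde\beta)\big).
\]
The map $\theta$ kills $t\cV^{-1}(\cF-\mathbf L(\tilde\beta))$. Its kernel on $\B_{[s/p,s]}$ is generated by $t$, because $1$ is the only power of $p$ in $[s/p,s]$. So $y\in T_x\otimes\B_{[s/p,s]}$.

Since $\mathbf d\,\mathbf L(o)=o$ for $o\in T(G)$, the element $\tilde\beta-\mathbf d\,\mathbf L(\tilde\beta)$ is fixed by $G_K$. Hence $y$ is fixed by $H$, and
\[
\Delta^ly=\mathbf d\,\Delta^l\cF\quad(l\ge1),\qquad Ny=\mathbf d\,N\cF,\qquad\varphi y=\tilde\beta+\mathbf d\,\big(\cF^*-\mathbf L(\tilde\beta)\big).
\]

The series $\cF$ and $\cF^*$ have integral derivatives, and $v_s((1+X)^i-1)=m+\ord i$. So their $l$-th differences have valuation at least $lm+v_s(Y)$ for $l\ge1$. Combine this with \eqref{gain} and with $v_s(\cV^{-1})\ge-m$. We obtain $\|y\|,\|\varphi y\|\ge-m+\gamma$, for some small $\gamma>0$ independent of $s$.

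For $\alpha$, choose a system $\tilde\alpha$ of $p^i$-th roots of $\alpha(\pi)$, and take $y=\tilde\alpha+t^{-1}\log(\alpha/[\tilde\alpha])\,\varepsilon$. Here $\alpha/[\tilde\alpha]\in1+E\tA^+$, and the same estimates hold with $\gamma=0$.

Thus we can take $\sigma=2m-\gamma$, where $\gamma>0$ comes from $G_2$. As $s$ tends to $p$, the number $2m$ tends to $2/(p-1)\le1$. So condition (a) of Proposition \ref{cup} holds with $n=0$ for $s$ near $p$. Moreover $w$ has coordinates in $Y\gS$ in the basis $\mathbf d_1\otimes\mathbf d_2$, so that $v_s(tw)\ge-m$. Lemma \ref{lift} now gives the formula. Its bound on $j$ is uniform for $s$ near $p$.

For the last assertion, write $tw=\varepsilon\otimes\mathbf d_2U$, where $U$ has entries in $Y\gS$. Then $\lambda P(tw)=P((\cV^{-1}U)_i)\otimes\varepsilon$. Applying \eqref{gain} to the systems $(o^i_{M+l})_l$ gives $v_s(\cV_Y-\cV)>M$. For $s$ near $p$ we have $m<1$, so $\cV_Y$ is invertible over the field of convergent Laurent series, and
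\[
v_s\big((\cV_Y^{-1}-\cV^{-1})U\big)\ge M-2m+v_s(Y)>M-1 .
\]
So $\cV_Y^{-1}U$ and $\cV^{-1}U$ have the same image under $P$, and Proposition \ref{cup} applies again. \qed

\end{document}
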